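\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ra{\rightarrow}
\def\mw{\mu_{tW}}

\begin{document}

\begin{center}
{\Large\bf Analyticity Relations among the Three Modes\\[0.3cm]
of Single Top Production}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The $s$-channel, $t$-channel and $tW$ modes of single top production
respond differently to new physics. We show that they are nevertheless
tied together by inequalities which need neither a specific model nor an
expansion in the new mass scale. We consider an arbitrary spectrum of
charged vector and scalar bosons heavier than top, with any chiral
couplings and CP phases, coupled equally to the two light generations. We
find the exact range of the $t$-channel rate allowed by a given
$s$-channel mass spectrum and $tW$ rate. At leading order the signal
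strengths obey
$(\sqrt{\mu_t}-\sqrt{\mw})^2\le
\frac12[(1-M_W^2/m_t^2)^{-1/2}-1](\mu_s-\mw)$,
where $\mu_s$ is defined with a specified event weight and the
coefficient is about $0.065$. The same rates limit nonstandard top
polarization. A weaker relation survives for new particles of any spin
exchanged in any channel.
\end{abstract}

\section{Introduction}

The large mass of the top quark makes its weak interactions a natural
place to look for physics beyond the Standard Model (SM). Hadron colliders
measure these interactions in three modes of single top production, in
which the $W$ boson is time-like (the $s$-channel), space-like (the
$t$-channel), or real (the $tW$ mode). With the recent observation of the
$s$-channel by ATLAS \cite{atlass}, all three have been seen at the LHC,
and the $t$-channel has been measured differentially \cite{atlast}.

Tait and Yuan \cite{ty} proposed to identify new physics by comparing the
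modes. They argued that a heavy boson mainly affects the $s$-channel, a
flavor-changing neutral current (FCNC) mainly affects the $t$-channel, and
a modified $W$-$t$-$b$ coupling affects all three. They illustrated this
with four benchmark points in the plane of the cross sections $\sigma_s$
and $\sigma_t$. The argument finds the likely origin of a deviation, but
does not say which patterns are impossible. For instance, it leaves open
whether many interfering bosons could hide in the $s$-channel while
shifting the $t$-channel.

Later work has made the comparison quantitative in two ways. One uses
anomalous couplings \cite{anom} or dimension six operators
\cite{eft,fits}, and applies when the new states are far heavier than the
energies probed. The other chooses a particular resonance
\cite{wprime,boos}. Both fix the energy dependence of the amplitude up to
a few constants. Dispersion relations give more general information, but
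in this setting they have mainly been used to constrain the coefficients
of effective operators \cite{sumrules}.

Here we leave the energy dependence free. The three modes probe the same
analytic functions of the $W$ virtuality: on their cut, on the negative
axis, and at $M_W^2$. Our main result, Eq.~(\ref{main}), is the exact
interval in which the $t$-channel rate must lie, given the other two
modes. A real left-handed contact interaction and a single narrow
$W^\prime$ with real left-handed couplings turn out to be boundary cases.

The mathematical tools come from hadron physics. Geshkenbein \cite{gesh}
bounded the space-like pion form factor using its time-like modulus and
its normalization. This is the closest earlier work, and for a single real
form factor our main bound is of his type. Bounds from a weighted integral
of the squared modulus are due to Meiman and Okubo \cite{meiman}, and have
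been applied to several form factors at once in $B$ decays \cite{bgl}. In
single top production there are eight complex form factors, and each mode
measures a differently weighted sum of their squares, folded with parton
densities. We show that these weights are ordered so that the seven
nonstandard form factors do not widen the interval. To our knowledge this
reduction and the resulting relations among single top observables are
new.

Section~\ref{bosons} treats an arbitrary sector of charged bosons.
Section~\ref{general} adds dipole couplings and exchanges in the crossed
channels, and Section~\ref{pol} bounds the top polarization.
Section~\ref{concl} returns to the $\sigma_s$-$\sigma_t$ plane.

\section{Additional Charged Bosons}
\label{bosons}

We write $m=m_t$ and $M=M_W$. We neglect the other quark masses,
light-quark mixing, the top and $W$ widths, and electroweak loops. We work
at leading order in QCD with a fixed factorization scale, and comment on
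higher orders in Section~\ref{range}. All numbers come from evaluating
closed formulas with $m=172.5$ GeV, $M=80.4$ GeV and $g^2=0.426$.

\subsection{Form Factors}
\label{ff}

For $u\,b\ra d\,t$ define
\beq
z=(p_u-p_d)^2,\qquad x=(p_u+p_b)^2,\qquad y=(p_u-p_t)^2,
\eeq
so that $x+y+z=m^2$. The other reactions follow by crossing. We make three
assumptions.

(i) The new physics is the exchange of color singlet states of spin zero
or one between $u\bar d$ and $t\bar b$. They have non-derivative couplings
to the quarks, equal for $u\bar d$ and $c\bar s$. Whatever their number,
widths and mixings, the amplitude is
\beq
\label{amp}
{\cal M}=\frac{g^2}{z-M^2}\sum_{i,j=L,R}\Big\{
\tfrac12H_{ij}(z)[\bar d\gamma^\mu P_iu][\bar t\gamma_\mu P_jb]
+S_{ij}(z)[\bar dP_iu][\bar tP_jb]\Big\}.
\eeq
In the SM with $V_{tb}=1$, $H_{LL}=1$ and the other form factors vanish.

(ii) The on-shell $W$ has its SM coupling to light quarks, and a
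left-handed coupling to top of relative strength $f\neq0$. As in
\cite{ty}, we drop the right-handed coupling because of $b\ra s\gamma$.
Thus $H_{LL}(M^2)=f$, and the other seven form factors vanish at $z=M^2$.

(iii) The form factors are analytic in the $z$ plane cut along
$[\Lambda^2,\infty)$, for some $\Lambda\ge m$, and have at most power
growth. By CPT and hermitian analyticity, each form factor $F(z)$ is
replaced by $\bar F(z)=F(z^*)^*$ in $\bar t$ production.

The choice $\Lambda=m$ requires only that the new states be heavier than
top, and allows $t\bar b$ rescattering of any strength.\footnote{Loops of
light fermions give a discontinuity below $m^2$. By unitarity it is
proportional to their scattering amplitude at energies below $m$. It is
among the electroweak corrections that we neglect.} A larger $\Lambda$ may
be used if the new states are heavier than $\Lambda$ and the $t\bar b$
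discontinuity below $\Lambda^2$ is negligible. We never expand in
$1/\Lambda$.

To define power growth, introduce
\beq
k(z)=\sqrt{\Lambda^2-z},\qquad k_W=k(M^2),\qquad
\zeta=\frac{k-k_W}{k+k_W}.
\eeq
The cut plane maps to ${\rm Re}\,k>0$ and then to the disk $|\zeta|<1$,
with the $W$ pole at the center. We require that the form factors become
bounded when multiplied by some polynomial $P(\zeta)$ whose zeros lie on
the unit circle. This permits polynomial growth at large $z$ and finitely
many poles of zero width, as well as broad resonances and continua.

\subsection{The Three Rates}
\label{rates}

By (ii), the $tW$ cross section divided by its SM value is $\mw=|f|^2$.

The eight terms of Eq.~(\ref{amp}) have different chiralities of the
massless quarks, so they do not interfere. Their color factors are equal,
and the spin sums give
\begin{align}
\sum|{\cal M}|^2=\frac{g^4}{(z-M^2)^2}\Big\{
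&x(x-m^2)\big(|H_{LL}|^2+|H_{RR}|^2\big)\nonumber\\
&+y(y-m^2)\big(|H_{LR}|^2+|H_{RL}|^2\big)
+z(z-m^2)\sum_{ij}|S_{ij}|^2\Big\}.
\label{square}
\end{align}

In the $s$-channel, $z=s$ is the squared $t\bar b$ mass and
$x,y=-\frac12(s-m^2)(1\pm\cos\theta)$. Both $x(x-m^2)$ and $y(y-m^2)$ have
the angular average $(s-m^2)(2s+m^2)/6$. The parton luminosity cancels
when $d\sigma/ds$ is divided by its SM value. Let $R_s(s)$ be the mean of
this ratio for $t$ and for $\bar t$ production:
\beq
\label{Rs}
R_s(s)=\frac12\sum_{ij}\Big\{|H_{ij}|^2+|\bar H_{ij}|^2
+\frac{6s}{2s+m^2}\big(|S_{ij}|^2+|\bar S_{ij}|^2\big)\Big\}_{z=s+i0}.
\eeq
The scalar weight is the squared modulus on the cut, where
$k=\mp i\sqrt{s-\Lambda^2}$, of the bounded analytic function
\beq
v(z)=\frac{\sqrt6\,(\Lambda+k)}{\sqrt{2\Lambda^2+m^2}+\sqrt2\,k}.
\eeq
We collect the form factors into the analytic vector
\beq
\Phi(z)=\frac1{\sqrt2}\big(H_{ij},\ \bar H_{ij},\ vS_{ij},\
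v\bar S_{ij}\big).
\eeq
Passing from one side of the cut to the other exchanges the moduli of the
barred and unbarred entries. Hence, with or without CP violation,
\beq
\label{boundary}
\|\Phi(s\pm i0)\|^2=R_s(s)\quad(s\ge\Lambda^2),\qquad
\Phi(M^2)=\sqrt{\mw}\;e,
\eeq
where $e$ is a unit vector with only $H_{LL}$ and $\bar H_{LL}$ entries.

In the $t$-channel, $z=-Q^2$. Let $R_t(Q^2)$ be $d\sigma/dQ^2$ for top
production divided by its SM value. Let $L_1(\hat s)$ be the luminosity of
$ub$ and $cb$ collisions, for which $x=\hat s$. Let $L_2(\hat s)$ be that
of $\bar db$ and $\bar sb$ collisions, for which $y=\hat s$. Then
\begin{align}
\frac{d\sigma}{dQ^2}\propto\frac1{(Q^2+M^2)^2}
\int_{m^2+Q^2}^\infty\frac{d\hat s}{\hat s^2}\Big\{
&(L_1A+L_2B)\big(|H_{LL}|^2+|H_{RR}|^2\big)\nonumber\\
&+(L_1B+L_2A)\big(|H_{LR}|^2+|H_{RL}|^2\big)\nonumber\\
&+(L_1+L_2)\,C\sum_{ij}|S_{ij}|^2\Big\},
\label{tchan}
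\end{align}
where
\beq
A=\hat s(\hat s-m^2),\quad B=(\hat s-Q^2)(\hat s-Q^2-m^2),\quad
C=Q^2(Q^2+m^2).
\eeq
Since $0\le Q^2\le\hat s-m^2$, both $B$ and $C$ lie between $0$ and $A$.

The only property of the parton densities that we assume is $L_1\ge L_2$,
which expresses the dominance of the valence $u$ quark. It gives
\beq
L_1B+L_2A\le L_1A+L_2B,\qquad (L_1+L_2)\,C\le2\,(L_1A+L_2B).
\eeq
For real $k>0$ the denominator of $v$ is at most $\sqrt3(\Lambda+k)$, so
$v^2\ge2$. Also $|\bar F|=|F|$ on the negative axis. Dividing
Eq.~(\ref{tchan}) by its SM value, we obtain
\beq
\label{sandwich}
|e^\dagger\Phi(-Q^2)|^2\le|H_{LL}(-Q^2)|^2\le R_t(Q^2)
\le\|\Phi(-Q^2)\|^2 .
\eeq
The condition $L_1\ge L_2$ enters only the last inequality, and is not
needed if $H_{LL}$ is the only form factor.

\subsection{The Allowed Range of the $t$-channel Rate}
\label{range}

For real $z<\Lambda^2$, define an average over the $s$-channel spectrum,
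\beq
\label{avg}
\langle X\rangle_z=\frac{k(z)}{\pi}\int_{\Lambda^2}^\infty
\frac{X(s)\,ds}{(s-z)\sqrt{s-\Lambda^2}} .
\eeq
With $p=\sqrt{s-\Lambda^2}$ the measure is $2k\,dp/[\pi(k^2+p^2)]$. This
is the Poisson kernel of the half plane, summed over the two sides of the
cut, and has unit weight. For $z=M^2$ it is the uniform average over the
circle $|\zeta|=1$, which we write as $\langle X\rangle_W$. Set
\beq
G(z)=\exp\langle\ln R_s\rangle_z,\qquad
a=\sqrt{\frac{\mw}{G(M^2)}},\qquad
\rho=\frac{\sqrt{\Lambda^2+Q^2}-k_W}{\sqrt{\Lambda^2+Q^2}+k_W}.
\eeq
Thus $G$ is a geometric mean of the $s$-channel ratio, and $\rho$ is the
value of $\zeta$ at $z=-Q^2$. We will show that
\beq
\label{jensen}
\mw\le G(M^2),
\eeq
so that $a\le1$, and that for every $Q^2\ge0$
\beq
\label{main}
G(-Q^2)\left[\frac{\max(a-\rho,0)}{1-a\rho}\right]^2
\;\le\;R_t(Q^2)\;\le\;
G(-Q^2)\left[\frac{a+\rho}{1+a\rho}\right]^2 .
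\eeq
Every value in this interval is attained. Both relations are unchanged if
all three rates are multiplied by a common factor, so they do not depend
on the branching ratio for $t\ra Wb$.

We use the factorization theorem (\cite{rudin}, Theorem 17.17). A bounded
analytic function $F\not\equiv0$ on the disk has boundary values with
integrable $\ln|F|$. It is the product of a function of modulus at most
one and an {\em outer} function, whose log-modulus is the Poisson integral
of the boundary values of $\ln|F|$. The polynomials $P$ of
Section~\ref{ff} are outer, so the theorem extends to functions of power
growth. In particular, $\ln R_s$ is integrable. The outer function with
$|O|^2=R_s$ on the cut is
\beq
O(z)=\exp\left[\frac{k(z)}{2\pi}\int_{\Lambda^2}^\infty
\frac{\ln R_s(s)\,ds}{(s-z)\sqrt{s-\Lambda^2}}\right].
\eeq
It has no zeros, and equals $\sqrt{G(z)}$ for real $z<\Lambda^2$.

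For any constant unit vector $n$, Eq.~(\ref{boundary}) gives
$|n^\dagger\Phi|\le|O|$ on the circle. By the factorization theorem this
also holds inside. Hence $\phi=\Phi/O$, regarded as a function of $\zeta$,
satisfies
\beq
\|\phi(\zeta)\|\le1,\qquad\phi(0)=a\,e .
\eeq
This proves Eq.~(\ref{jensen}).

Next let $h$ be analytic on the disk, with $|h|\le1$ and
$h(0)=a_0\in[0,1)$. By Schwarz's lemma, $\beta=(h-a_0)/(1-a_0h)$ obeys
$|\beta(\zeta)|\le|\zeta|$. We have
\beq
h=\frac{a_0+\beta}{1+a_0\beta},\qquad
1-|h|^2=\frac{(1-a_0^2)(1-|\beta|^2)}{|1+a_0\beta|^2}.
\eeq
At fixed $|\beta|$ the extremes of $|h|$ occur for real $\beta$, where $h$
increases with $\beta$. This gives the Schwarz--Pick bounds
\beq
\label{pick}
\frac{\max(a_0-\rho,0)}{1-a_0\rho}\le|h(\rho)|\le
\frac{a_0+\rho}{1+a_0\rho}.
\eeq
They also hold for $a_0=1$, when $h$ is constant.

For the lower bound in Eq.~(\ref{main}), take $h=e^\dagger\phi$, which has
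$a_0=a$, and use the left side of Eq.~(\ref{sandwich}). For the upper
bound, take $h=n^\dagger\phi$ with $n$ parallel to $\phi(\rho)$, choosing
its phase so that $h(0)\ge0$. Then $|h(\rho)|=\|\phi(\rho)\|$ and
$a_0\le a$. The upper limit in Eq.~(\ref{pick}) increases with $a_0$, so
the right side of Eq.~(\ref{sandwich}) completes the proof.

To see that the interval is exact, take any spectrum $R_s$ on the cut with
$\ln R_s$ integrable and $|P|^2R_s$ bounded, and any $\mw>0$ obeying
Eq.~(\ref{jensen}). Keep only the form factor
\beq
\label{extremal}
H_{LL}=O\,\frac{a+\beta_\xi}{1+a\beta_\xi},\qquad
\beta_\xi=\zeta\,\frac{\zeta-\xi}{1-\xi\zeta},\qquad-1\le\xi\le1 .
\eeq
It satisfies (iii) and conserves CP. Since $\beta_\xi$ has unit modulus on
the circle and vanishes at the center, it reproduces $R_s$ and $\mw$ for
every $\xi$. As $\xi$ runs from $-1$ to $1$, $\beta_\xi(\rho)$ runs from
$\rho$ to $-\rho$, and $R_t=|H_{LL}|^2$ covers the whole interval. No
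stronger bound follows from our assumptions and these data. We do not
claim that every function (\ref{extremal}) arises in a renormalizable
model.

If $a=1$, the maximum principle gives $e^\dagger\phi=1$ everywhere, and so
$\phi=e$. The seven nonstandard form factors then vanish, and the interval
collapses to the sum rule $R_t(Q^2)=G(-Q^2)$. In particular,
\beq
\label{rigid}
R_s(s)=\mw\ \mbox{for all }s\ge\Lambda^2\quad\Longrightarrow\quad
R_t(Q^2)=\mw\ \mbox{for all }Q^2 .
\eeq
No collection of such bosons can be invisible in the $s$-channel and
visible in the $t$-channel.

The proof gives two extensions. First, it used only $\|\Phi\|^2\le R_s$ on
the cut. We may therefore replace $R_s$ by any {\em upper limit} on it
with an integrable logarithm.

Second, Eq.~(\ref{jensen}) and the lower bound need only the two $LL$
entries of $\Phi$. They survive the addition of any process that adds
incoherently to the $s$- or $t$-channel, such as the top-pion and FCNC
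contributions of \cite{ty}. They also survive QCD corrections that do not
connect the two quark lines, if $z$ is defined as the virtuality of the
exchanged boson. The $LL$ term is then still $|H_{LL}|^2$ times the SM
cross section, and the other terms are non-negative. Corrections
connecting the lines begin at order $\alpha_s^2$ and are color suppressed
\cite{qcd}. The upper bound has the same status for purely left-handed
exchange. Otherwise the weights in Eqs.~(\ref{Rs}) and (\ref{tchan})
receive corrections of order $\alpha_s$, which we have not computed.

\subsection{Extra Gauge Bosons and Contact Interactions}

A narrow $W^\prime$ of mass $M^\prime\ge\Lambda$ with real left-handed
couplings has
\beq
H_{LL}=f+c\,\frac{z-M^2}{z-M^{\prime2}}
=(f+c)\,\frac{z-z_0}{z-M^{\prime2}},\qquad
z_0=\frac{fM^{\prime2}+cM^2}{f+c},
\eeq
where $c$ is the product of its two couplings in SM units.\footnote{The
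zero at $z_0$ comes from $W$-$W^\prime$ interference, which was studied
for single top production in \cite{boos}. See also the recent
Ref.~\cite{zeros}, with which we have not made a detailed comparison.}
A factor $z-z_0$ with $z_0$ on the cut is outer. For $z_0<\Lambda^2$ we
write instead
\beq
z_0-z=(k+k_0)^2\,\frac{\zeta-\zeta_0}{1-\zeta_0\zeta},
\eeq
where $k_0$ and $\zeta_0$ are the values at $z_0$ and the first factor is
outer. There are three cases.
\begin{itemize}
\item If $z_0\ge\Lambda^2$, or if $c=-f$, then $a=1$ and the sum rule
holds.
\item If $M^2<z_0<\Lambda^2$, then $a=-\zeta_0$ and the upper bound is
saturated for all $Q^2$.
\item If $z_0<M^2$, then $a=\zeta_0$ and the lower bound is saturated
wherever it is nonzero.
\end{itemize}
The top-flavor model used in \cite{ty} has $f=1$ and $c=-1$ at leading
order in the mixing, and belongs to the first case. The four-quark
operator that interferes with the SM \cite{eft} gives
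$H_{LL}=f+c^\prime(z-M^2)$. For real $c^\prime$ this has one real zero,
and the same three cases apply. These familiar descriptions therefore lie
on the edge of the allowed region, and no more elaborate sector with the
same $R_s$ and $\mw$ can go beyond them.

\subsection{Inclusive Rates}
\label{inclusive}

A relation that is linear in the $s$-channel rate is better suited to
binned data. Choose a weight $w(s)>0$ with integrable logarithm, and set
$\Omega(z)=\exp\langle\ln w\rangle_z$. Let $O_w$ be the outer function
with $|O_w|^2=w$ on the cut, and suppose that $\langle wR_s\rangle_W$ is
finite. Then $O_wO$ belongs to the Hardy space $H^2$ (\cite{rudin},
Theorem 17.16), and so do the entries of $O_w\Phi=O_wO\,\phi$. Following
\cite{meiman}, we expand $O_w\Phi=\sum_n\Phi_n\zeta^n$. We have
$\Phi_0=\sqrt{\Omega(M^2)\mw}\,e$ and, by Parseval's identity,
$\sum_n\|\Phi_n\|^2=\langle wR_s\rangle_W$. The Cauchy--Schwarz inequality
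gives
\beq
\Big\|\sum_{n\ge1}\Phi_n\rho^n\Big\|^2\le
N(Q^2)\sum_{n\ge1}\|\Phi_n\|^2,\qquad
N=\frac{\rho^2}{1-\rho^2}=\frac{(k-k_W)^2}{4kk_W},
\eeq
with $k=\sqrt{\Lambda^2+Q^2}$. Applying the triangle inequality to each
end of Eq.~(\ref{sandwich}), we find
\beq
\label{linear}
\Big(\sqrt{\Omega(-Q^2)R_t}-\sqrt{\Omega(M^2)\mw}\Big)^2\le
N(Q^2)\Big(\langle wR_s\rangle_W-\Omega(M^2)\mw\Big).
\eeq
For a piecewise constant $w$, this needs only an upper limit on a weighted
cross section in each mass bin.

For $w=1$ we can integrate over $Q^2$ without knowing the parton
densities. Define $\mu_s=\langle R_s\rangle_W$. The inclusive $t$-channel
signal strength is $\mu_t=\int R_t\,d\nu$, where $d\nu$ is the normalized
SM distribution of $Q^2$. By Eq.~(\ref{tchan}),
\beq
d\nu=\chi(Q^2)\,d\nu_0,\qquad d\nu_0=\frac{M^2\,dQ^2}{(Q^2+M^2)^2},
\eeq
where $d\nu_0$ also has unit weight. The function $\chi$ does not increase
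with $Q^2$, because the range of $\hat s$ shrinks, $A$ is fixed and $B$
decreases. Since $N$ increases,
$[N(Q_1^2)-N(Q_2^2)][\chi(Q_1^2)-\chi(Q_2^2)]\le0$. Integrating both
variables with $d\nu_0$ gives $\int N\,d\nu\le\int N\,d\nu_0$. Using
$Q^2+M^2=k^2-k_W^2$,
\beq
\int N\,d\nu_0=\frac{M^2}{2k_W}\int_\Lambda^\infty\frac{dk}{(k+k_W)^2}
=\frac{\Lambda-k_W}{2k_W}.
\eeq
Finally, the triangle inequality in $L^2(d\nu)$ gives
$(\sqrt{\mu_t}-\sqrt{\mw})^2\le\int(\sqrt{R_t}-\sqrt{\mw})^2d\nu$.
Combining these facts with Eq.~(\ref{linear}),
\beq
\label{parabola}
\big(\sqrt{\mu_t}-\sqrt{\mw}\big)^2\le
\frac12\left(\frac{\Lambda}{\sqrt{\Lambda^2-M^2}}-1\right)
\big(\mu_s-\mw\big).
\eeq
The coefficient is $0.065$ for $\Lambda=m$ and approaches $M^2/4\Lambda^2$
for large $\Lambda$. This is a precise form of the suppression of
space-like exchange invoked in \cite{ty}. Note that $\mu_s$ carries the
weight (\ref{avg}) and differs from the ratio of total cross sections. We
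do not claim that the coefficient is optimal. When $R_s$ has a high peak,
Eq.~(\ref{main}) is much stronger, since it involves only $\ln R_s$.

\subsection{Finite Collider Energy}
\label{finite}

A collider measures $R_s$ only up to some mass $E$, and some information
about higher masses is indispensable. By the Weierstrass theorem, a
polynomial $H_{LL}$ can be arbitrarily close to $f$ on $[M^2,E^2]$ and to
any other constant on a finite space-like interval.

Unitarity supplies this information. Only the color singlet $u\bar d$
state annihilates in Eq.~(\ref{amp}). Two of its helicity states do so
with $J=1$ and two with $J=0$. Each partial wave has an inelastic cross
section of at most $4\pi(2J+1)/s$. Averaging over four helicity and nine
color states,
\beq
\hat\sigma\le\frac1{36}\,\frac{4\pi}{s}\,(3+3+1+1)=\frac{8\pi}{9s}.
\eeq
From Eq.~(\ref{square}),
\beq
\hat\sigma_{SM}=\frac{g^4(s-m^2)^2(2s+m^2)}{384\pi s^2(s-M^2)^2}
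\ge\frac{g^4(1-m^2/s)^2}{192\pi s}.
\eeq
Thus $R_s\le512\pi^2/[3g^4(1-m^2/s)^2]$, which is below $U=10^4$ for
$\sqrt s\ge1$ TeV.

Suppose that $R_s\le r$ has been established for $\Lambda\le\sqrt s\le E$,
with $E\ge1$ TeV. Then Eqs.~(\ref{jensen}) and (\ref{main}) hold with
\beq
\label{envelope}
G(z)=r\left(\frac Ur\right)^{\tau(z)},\qquad
\tau(z)=\frac2\pi\arctan\sqrt{\frac{\Lambda^2-z}{E^2-\Lambda^2}} .
\eeq
Table~\ref{tab} shows a hypothetical case with $r=1.2$ and $\mw=1$. The
lower bound is insensitive to the unmeasured region. Even with arbitrarily
strong dynamics above 1 TeV, the $t$-channel rate at $Q=M_W$ cannot fall
by more than $7\%$. The upper bound depends much more on $E$.

\begin{table}[t]
\centering
\begin{tabular}{cc|ccc}
$\Lambda$ & $E$ & $Q=0$ & $Q=M_W$ & $Q=m_t$\\ \hline
$m_t$ & 1 TeV & 0.97--1.27 & 0.93--1.54 & 0.82--2.51\\
$m_t$ & 3 TeV & 0.98--1.10 & 0.95--1.18 & 0.89--1.42\\
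$m_t$ & $\infty$ & 0.98--1.02 & 0.96--1.04 & 0.90--1.07\\
300 GeV & 1 TeV & 0.98--1.15 & 0.96--1.30 & 0.87--1.92\\
300 GeV & 3 TeV & 0.99--1.05 & 0.98--1.10 & 0.96--1.26
\end{tabular}
\caption{The range of $R_t(Q^2)$ from Eqs.~(\ref{main}) and
(\ref{envelope}), for $\mw=1$ and an assumed limit $R_s\le1.2$ between
$\Lambda$ and $E$. These inputs are illustrative and are not
measurements.}
\label{tab}
\end{table}

\section{More General Top Quark Interactions}
\label{general}

We now relax assumption (i). A new amplitude can interfere with the SM
only if it has the SM color flow and left-handed $u$, $d$ and $b$ fields.
There are two such amplitudes, one for each top spin state. All other
contributions add non-negative terms to the rates.

\subsection{Dipole Couplings}
\label{dipole}

To include both amplitudes, replace $H_{LL}\,\bar t\gamma^\mu P_Lb$ in
Eq.~(\ref{amp}) by
\beq
\label{current}
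\bar t\Big[F_1\gamma^\mu+F_2\frac{i\sigma^{\mu\nu}q_\nu}{m}\Big]P_Lb
=\bar t\Big[(F_1+F_2)\gamma^\mu-F_2\frac{\Delta^\mu}{m}\Big]P_Lb .
\eeq
Here $q=p_t+p_{\bar b}$, $\Delta=p_t-p_{\bar b}$, and we have used the
Dirac equation. We take $F_1$ and $F_2$ to obey (iii), and allow
$F_2(M^2)\neq0$.

The light quark current is conserved, so only polarizations orthogonal to
$q$ contribute. The transverse ones are also orthogonal to $\Delta$. The
longitudinal one is along $\ell=\Delta-m^2q/z$, for which
\beq
\ell\cdot\Delta=-\frac{(z-m^2)^2}{z},\qquad
\ell_\mu\,\bar t\gamma^\mu P_Lb=\frac{m(z-m^2)}{z}\,\bar tP_Lb .
\eeq
The transverse and longitudinal SM amplitudes are therefore multiplied by
\beq
H_T=F_1+F_2,\qquad H_0=F_1+\frac{z}{m^2}F_2 .
\eeq

Angular momentum conservation about the $b$ (or $\bar b$) direction in the
top rest frame separates the two. In both the $s$- and $t$-channels, $H_T$
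gives a top with spin along this direction and $H_0$ gives the opposite
spin. In the $s$-channel these are the left- and right-handed states of
the helicity basis. At the pole, $\mu_W^\lambda=|H_\lambda(M^2)|^2$ is the
partial width for $t\ra bW$ in SM units, with a left-handed $W$ for
$\lambda=T$ and a longitudinal $W$ for $\lambda=0$.

Define $R_s^\lambda$ and $R_t^\lambda$ as before, but for one top spin
state and its CP conjugate. Then
\beq
R_s^\lambda\ge\tfrac12\big(|H_\lambda|^2+|\bar H_\lambda|^2\big),\qquad
R_t^\lambda\ge|H_\lambda|^2,
\eeq
with equality if only the SM chiralities occur. We can now apply
Section~\ref{range} to the vector $(H_\lambda,\bar H_\lambda)/\sqrt2$.
Equation~(\ref{jensen}) and the lower bound in Eq.~(\ref{main}) hold for
each spin state, with $(R_s,R_t,\mw)$ replaced by
$(R_s^\lambda,R_t^\lambda,\mu_W^\lambda)$. If only the SM chiralities
occur, so does the upper bound.

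\subsection{Exchanges in the Crossed Channels}
\label{crossed}

Diquarks, flavor-changing neutral bosons and particles of higher spin make
$F_1$ and $F_2$ depend on $y$ as well as $z$. A resonance in $ub$
scattering can then enhance the $t$-channel directly, and
Eq.~(\ref{main}) need not hold. One relation remains.

Fix $y\le0$ and let $s_1=m^2-y$. The line $z\ge s_1$ is the physical
region of $u\bar d\ra t\bar b$. The line $z\le0$ is the physical region of
$ub\ra dt$, with $\hat s=s_1-z$. In place of (iii), assume that
$H_\lambda(z,y)$ is analytic and of power growth in the plane cut along
these two lines, with conjugate amplitude $H_\lambda(z^*,y)^*$. This is
the usual analyticity at fixed momentum transfer when all new thresholds
lie above $\sqrt{s_1}$. Only $W$ exchange contributes to the pole, so
$|H_\lambda(M^2,y)|^2=\mu_W^\lambda$ for every $y$.

Let $R_s^\lambda(z,y)$ and $R_t^\lambda(z,y)$ be the partonic differential
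cross sections of these two reactions in SM units, each averaged with its
CP conjugate. They bound the squared norm of
$(H_\lambda,\bar H_\lambda)/\sqrt2$ on the two cuts. The variable
$\sqrt{(s_1-z)/z}$ maps the domain to the right half plane. Transforming
the Poisson kernel of that half plane, with $p^2=1-s_1/z$, gives at the
$W$ pole the unit measure
\beq
\omega(z)\,dz=\frac{M\sqrt{s_1-M^2}}{\pi\,|z-M^2|\sqrt{z(z-s_1)}}\,dz .
\eeq
We project the vector onto its direction at $z=M^2$ and apply the
factorization theorem, as in the proof of Eq.~(\ref{jensen}). The result
is
\beq
\label{twocut}
\ln\mu_W^\lambda\le\int_{s_1}^\infty dz\,\omega\,\ln R_s^\lambda(z,y)
+\int_{-\infty}^0dz\,\omega\,\ln R_t^\lambda(z,y).
\eeq
The SM with any value of $f$ gives equality.

The $s$-channel cut corresponds to $0<p<1$, and so has weight
$\alpha=(2/\pi)\arcsin(M/\sqrt{s_1})$. In particular,
\beq
\mu_W^\lambda\le\big(\sup_zR_s^\lambda\big)^{\alpha}
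\big(\sup_zR_t^\lambda\big)^{1-\alpha}.
\eeq
At $y=0$ the momenta are collinear and the SM amplitude is purely
transverse. The relation for $\lambda=T$ then holds for unpolarized rates,
with $\alpha=0.31$.

By Eq.~(\ref{twocut}), a deficit in either channel relative to the
on-shell coupling must be compensated by an excess at some other energy in
one of the two. This is true whatever the spins and colors of the new
particles. It is a parton level statement, and using it requires
separating the partonic subprocesses.

\section{Polarization}
\label{pol}

Top polarization, in the helicity basis or the optimized basis of
\cite{mp}, was proposed in \cite{ty} as a further probe of the chiral
structure of new physics. In the setting of Section~\ref{bosons}, the
rates already limit how large such an effect can be.

Let $\eta(s)$ be the fraction of $R_s(s)$ in Eq.~(\ref{Rs}) that comes
from the seven nonstandard form factors. The remaining events have exactly
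the SM angular distribution and spin state. Therefore, in any basis
defined by the parton momenta, the fraction of tops with a given spin
differs from its SM value by at most $\eta(s)$.

On the cut, $|e^\dagger\Phi|^2\le(1-\eta)R_s$. The factorization theorem
and the concavity of the logarithm give
\beq
\ln\mw\le\ln G(M^2)+\langle\ln(1-\eta)\rangle_W
\le\ln G(M^2)+\ln\big(1-\langle\eta\rangle_W\big).
\eeq
Hence
\beq
\label{polbound}
\langle\eta\rangle_W\le1-\frac{\mw}{G(M^2)}=1-a^2 .
\eeq
Equality holds for $H_{LL}=a\,O$ and $H_{RR}=\sqrt{1-a^2}\,\zeta\,O$.

The same number $a$ thus controls the freedom in the $t$-channel rate and
the amount of nonstandard polarization. One might try to hide a
right-handed $W^\prime$ or a charged scalar by canceling its extra events
with destructive interference in the left-handed amplitude.
Equation~(\ref{polbound}) shows that this cannot be done at all masses.

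\section{Conclusions}
\label{concl}

Analyticity relates the three modes of single top production. For any
sector of charged bosons obeying the assumptions of Section~\ref{bosons},
the $s$-channel spectrum and the $tW$ rate confine the $t$-channel rate to
the interval (\ref{main}), which cannot be narrowed without further input.
With $\sigma_s$ reweighted as in Section~\ref{inclusive}, the
$\sigma_s$-$\sigma_t$ plane has an allowed region, Eq.~(\ref{parabola}).
Its tip is the point $\mu_s=\mu_t=\mw$, which describes a rescaled
$W$-$t$-$b$ coupling.

The diagnosis of \cite{ty} thereby becomes a set of exclusion tests. The
FCNC benchmark of that work raises the LHC $t$-channel rate by about
$60\%$ and leaves the other modes unchanged, in violation of
Eq.~(\ref{rigid}). Its four generation benchmark has $R_s\simeq0.7$ and,
because $V_{ts}$ opens a new source of $tW$ events, $\mw\simeq1.5$. This
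violates Eq.~(\ref{jensen}). If these patterns hold at all masses, no
sector of the kind considered in Section~\ref{bosons} can imitate either
one. With data over a finite mass range, Eq.~(\ref{envelope}) gives the
corresponding test.

We have not confronted these relations with data. That requires upper
limits on the $s$-channel rate in bins of the $t\bar b$ mass, and a
treatment of acceptance and electroweak corrections. For $\Lambda=m$, half
of the weight in $\langle\cdot\rangle_W$ lies below 230 GeV, where the
$\bar b$ is soft, so a somewhat larger $\Lambda$ may be more practical.
Such limits would constrain this whole class of theories at once.

\end{document}
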